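\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newenvironment{proof}{\noindent\textbf{Proof}: }{\hfill$\Box$\par\medskip}

\title{A short proof of associativity for dynamical quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the associativity theorem of Nagy, Avan and Rollet for dynamical quadratic algebras. One invertible change of variables turns every exchange of generators into a left multiplication by $A$ and a right multiplication by $D^{-1}$. Each of the four Yang-Baxter hypotheses is then used once, and none has to be transposed.
\end{abstract}

\section{Introduction}

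Freidel and Maillet \cite{FM} brought quantum groups and reflection algebras under the common exchange relation
\[
A_{12}\,T_1\,B_{12}\,T_2=T_2\,C_{12}\,T_1\,D_{12}.
\]
A version with dynamical shifts, of the kind found in \cite{GN,Fe}, arose in the quantization of the Ruijsenaars-Schneider (RS) model \cite{AF,ACF}. Nagy, Avan and Rollet \cite{NAR} formulated it in general. Their main result, Theorem 1 of \cite{NAR}, says that four equations of Yang-Baxter (YB) type on $A,B,C,D$ make the algebra associative, in the sense that the two ways of reversing a product of three $T$-matrices agree. Precisely, the operator $\cR$ which exchanges two $T$-matrices obeys a dynamical YB-equation.

The proof in \cite{NAR} writes each side of this equation as a product of twelve matrices on six spaces. Eight cubic moves lead from one side to the other, and each must be matched with a hypothesis, by means of inversions and partial transpositions which respect the shifts. The appendix of \cite{NAR} carries out the first move. Among later works, \cite{AR} refers to this derivation, and \cite{ARa} states the conditions for a wider family of shifts.

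We will avoid expanding the equation at all. Instead we compose both sides with the linear map
\[
\cF_{123}:\quad X_1Y_2Z_3\ \longmapsto\ X_1\,B_{12}\,B_{13}\,Y_2\,B_{23}(\lambda+\gamma h_1)\,Z_3 ,
\]
taken with the appropriate order of labels. Since $Y_2$ commutes with $B_{13}$, the product on the right can be bracketed in two ways. Each bracketing gives a two-line identity, after which only the YB-equations for $A$ and for $D$ are left.

The ingredients have clear precedents. Viewing the structure matrices as operators acting on $T$ is the bivector method of \cite{FM}. Products of $T$-matrices with $B$-matrices inserted are familiar from the RS algebra, whose compatibility was examined in \cite{ACF}, and from the fusion procedures of \cite{NADR}. Transporting a YB-equation by a two-space and a three-space operator is the matrix form of Drinfel'd twisting described by Kulish and Mudrov \cite{KM}. The nondynamical reflection algebra of a quasitriangular Hopf algebra is known to be a twist of the $RTT$ algebra \cite{DM,DKM}. Our observation is that the fusion formula, applied to three arbitrary matrices instead of three copies of $T$, is the twist needed here. No result of these papers is assumed below.

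Section 2 contains the whole proof and an example. Section 3 adds three short complements.

\section{Associativity of dynamical quadratic algebras}

Let $\fh$ be a commutative Lie algebra and $V$ a finite-dimensional $\fh$-module. Indices label copies of $V$. Each label may carry a spectral parameter, which follows it when labels are permuted. For a function $f$ of $\lambda\in\fh^*$ we write
\[
f(h)=f(\lambda+\gamma h)=\sum_\mu p_\mu\, f^\mu(\lambda).
\]
If $V$ is diagonalizable, the $p_\mu$ are the weight projectors and $f^\mu(\lambda)=f(\lambda+\gamma\mu)$. One may also read the sum as the formal Taylor series in $\gamma$, as in \cite{NAR}. In both cases the $p_\mu$ are polynomials in the operators of $\fh$, the shift of a product is the product of the shifts, and successive shifts add. We use no other property.

The algebra is generated by the entries of $T(\lambda)$, subject to
\begin{equation}\label{alg}
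A_{12}\,T_1\,B_{12}\,T_2(h_1)=T_2\,C_{12}\,T_1(h_2)\,D_{12}.
\end{equation}
Here $A,B,C,D$ are c-number matrices depending on $\lambda$. The hypotheses of \cite{NAR} are
\begin{gather}
[h_1,B_{12}]=[h_2,C_{12}]=[h_1+h_2,D_{12}]=0\qquad(h\in\fh),\label{weight}\\
C_{12}=B_{21},\qquad A_{21}=A_{12}^{-1},\qquad D_{21}=D_{12}^{-1},\label{unit}
\end{gather}
and the four equations
\begin{align}
A_{12}\,A_{13}\,A_{23}&=A_{23}\,A_{13}\,A_{12},\label{AAA}\\
D_{12}(h_3)\,D_{13}\,D_{23}(h_1)&=D_{23}\,D_{13}(h_2)\,D_{12},\label{DDD}\\
D_{12}\,B_{13}\,B_{23}(h_1)&=B_{23}\,B_{13}(h_2)\,D_{12},\label{DBB}\\
A_{12}\,C_{13}\,C_{23}&=C_{23}\,C_{13}\,A_{12}(h_3).\label{ACC}
\end{align}

\subsection{The exchange operator}

We first recall what has to be proved. Calligraphic letters denote linear maps on matrices, with the argument in square brackets. They act as the identity on the spaces not named, and they commute with multiplication by the generators. The letters $X,Y,Z$ denote constant matrices in $\mathrm{End}(V)$. Define $\cB$ and $\cR$ by
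\begin{equation}\label{defR}
\cB_{12}[X_1Y_2]=X_1B_{12}Y_2,\qquad
\cB_{21}\cR_{12}[M]=A_{12}\,\cB_{12}[M]\,D_{12}^{-1}.
\end{equation}
In bivector notation, right multiplication is the action of the transposed matrix on a primed space. Thus $\cB_{12}=B_{1'2}^{t_{1'}}$ and
\[
\cR_{12}=(C_{12'}^{t_{2'}})^{-1}(D_{1'2'}^{t_{1'}t_{2'}})^{-1}A_{12}\,B_{1'2}^{t_{1'}},
\]
which is the operator $\cR_{11',22'}$ of \cite{NAR}. Here, as there, the definition presupposes that $\cB$ is invertible. The singular case is treated in Section 3.

When a map $\mathcal{O}_{23}$ is shifted, $h_1$ acts by right multiplication; it is the $h_{1'}$ of \cite{NAR}. Since shifts respect products, for any matrix function $M_{23}(\lambda)$ we have
\begin{equation}\label{shift}
\mathcal{O}_{23}(h_1)\big[X_1\,M_{23}(h_1)\big]=X_1\,\big(\mathcal{O}_{23}[M_{23}]\big)(h_1).
\end{equation}

Put $T_{ij}=T_i\,T_j(h_i)$ and $T_{ijk}=T_i\,T_j(h_i)\,T_k(h_i+h_j)$. As $B_{12}$ commutes with $h_1$, we have $T_1B_{12}T_2(h_1)=\cB_{12}[T_{12}]$. Hence (\ref{alg}) reads $T_{21}=\cR_{12}[T_{12}]$. For three factors this gives
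\[
T_{jik}=\cR_{ij}[T_{ijk}],\qquad T_{ikj}=\cR_{jk}(h_i)[T_{ijk}].
\]
The first rule holds because, by (\ref{weight}), $\cR_{ij}$ commutes with right multiplication by $h_i+h_j$. The second is (\ref{shift}) applied to $T_{ijk}=T_i\,T_{jk}(h_i)$. The two routes
\[
123\to132\to312\to321,\qquad 123\to213\to231\to321
\]
therefore give the same reordering operator exactly when
\begin{equation}\label{RRR}
\cR_{12}(h_3)\,\cR_{13}\,\cR_{23}(h_1)=\cR_{23}\,\cR_{13}(h_2)\,\cR_{12}.
\end{equation}
This is the associativity condition of \cite{NAR}.

\subsection{The change of variables}

For each ordering $ijk$ of the three labels set
\[
\cF_{ijk}=\cB_{ik}\,\cB_{ij}\,\cB_{jk}(h_i).
\]
This map is invertible, since its three factors are. It can be evaluated in two ways:
\begin{align}
\cF_{123}\big[X_1\,M_{23}(h_1)\big]&=X_1\,B_{12}B_{13}\,\big(\cB_{23}[M_{23}]\big)(h_1),\label{Fa}\\
\cF_{123}\big[M_{12}\,Z_3\big]&=\cB_{12}[M_{12}]\,B_{13}B_{23}(h_1)\,Z_3.\label{Fb}
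\end{align}
Indeed $\cB_{13}\cB_{12}$ sends any product $X_1N_{23}$ to $X_1B_{12}B_{13}N_{23}$, and $B_{12}B_{13}$ commutes with $h_1$, so (\ref{Fa}) follows from (\ref{shift}). For $M_{23}=Y_2Z_3$ its right side is $X_1B_{12}B_{13}Y_2B_{23}(h_1)Z_3$. Moving $Y_2$ past $B_{13}$ gives (\ref{Fb}) for $M_{12}=X_1Y_2$, hence for every $M_{12}$ by linearity.

\begin{lemma}\label{key}
For every matrix $W$ on $V^{\otimes3}$ and every ordering $ijk$,
\begin{align*}
\cF_{jik}\,\cR_{ij}[W]&=A_{ij}\;\cF_{ijk}[W]\;D_{ij}^{-1},\\
\cF_{ikj}\,\cR_{jk}(h_i)[W]&=A_{jk}\;\cF_{ijk}[W]\;D_{jk}(h_i)^{-1}.
\end{align*}
\end{lemma}

\begin{proof}
By relabelling and linearity we may take $ijk=123$ and $W=X_1Y_2Z_3$.

Let $N=X_1B_{12}Y_2$. We use (\ref{Fb}) with $1\leftrightarrow2$ and (\ref{defR}), and then (\ref{DBB}):
\begin{align*}
\cF_{213}\,\cR_{12}[W]&=A_{12}\,N\,D_{12}^{-1}\,B_{23}B_{13}(h_2)\,Z_3\\
&=A_{12}\,\big(N\,B_{13}B_{23}(h_1)\,Z_3\big)\,D_{12}^{-1}.
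\end{align*}
The middle factor is $\cF_{123}[W]$ by (\ref{Fb}).

Now let $N=Y_2B_{23}Z_3$. With labels $2,3,1$ in place of $1,2,3$, equation (\ref{ACC}) reads $A_{23}B_{12}B_{13}=B_{13}B_{12}A_{23}(h_1)$. We use (\ref{shift}), (\ref{Fa}) with $2\leftrightarrow3$ and (\ref{defR}), and then this equation:
\begin{align*}
\cF_{132}\,\cR_{23}(h_1)[W]&=X_1\,B_{13}B_{12}\,A_{23}(h_1)\,N(h_1)\,D_{23}(h_1)^{-1}\\
&=A_{23}\,\big(X_1\,B_{12}B_{13}\,N(h_1)\big)\,D_{23}(h_1)^{-1}.
\end{align*}
The middle factor is $\cF_{123}[W]$ by (\ref{Fa}).
\end{proof}

The theorem of \cite{NAR} follows at once.

\begin{theorem}\label{main}
Under the hypotheses (\ref{weight})--(\ref{ACC}), the exchange operator $\cR$ satisfies (\ref{RRR}). Thus the relations (\ref{alg}) define an associative dynamical quadratic algebra.
\end{theorem}

\begin{proof}
Apply each side of (\ref{RRR}) to a matrix $W$, and then apply $\cF_{321}$. By Lemma \ref{key}, used along the two routes, the results are
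\begin{gather*}
A_{12}A_{13}A_{23}\;\cF_{123}[W]\;\big(D_{12}(h_3)\,D_{13}\,D_{23}(h_1)\big)^{-1},\\
A_{23}A_{13}A_{12}\;\cF_{123}[W]\;\big(D_{23}\,D_{13}(h_2)\,D_{12}\big)^{-1}.
\end{gather*}
They are equal by (\ref{AAA}) and (\ref{DDD}), and $\cF_{321}$ is invertible.
\end{proof}

\subsection{An example}

Let $\fh$ be the diagonal matrices acting on $V=\mathbb{C}^n$, with weights $\epsilon_1,\dots,\epsilon_n$ and matrix units $E_{ij}$. Condition (\ref{weight}) forces $B=\sum_jE_{jj}\otimes b_j(\lambda)$, and then
\begin{align*}
\cB_{12}[E_{ij}\otimes Y]&=E_{ij}\otimes b_j(\lambda)Y,\\
\cF_{123}[E_{ij}\otimes E_{kl}\otimes Z]&=E_{ij}\otimes b_j(\lambda)E_{kl}\otimes b_j(\lambda)\,b_l(\lambda+\gamma\epsilon_j)Z .
\end{align*}
So $\cB$ is invertible exactly when $B$ is. For the rational RS model \cite{AF,NAR}, with $\lambda_{ij}=\lambda_i-\lambda_j$,
\[
b_j=1+\sum_{i\ne j}\frac{\gamma}{\lambda_{ij}-\gamma}(E_{ii}-E_{ij}),\qquad
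b_j^{-1}=1-\sum_{i\ne j}\frac{\gamma}{\lambda_{ij}}(E_{ii}-E_{ij}).
\]
The second formula holds because, for fixed $j$, the matrices $E_{ii}-E_{ij}$ with $i\neq j$ are orthogonal idempotents.

\section{Some complements}

The proof of Theorem \ref{main} can be read backwards. It shows that, given the other hypotheses, (\ref{AAA}) and (\ref{DDD}) are necessary up to a common scalar.

\begin{proposition}
Assume (\ref{weight}), (\ref{unit}), (\ref{DBB}) and (\ref{ACC}), with $\cB$ invertible. Let $\mathsf A,\mathsf A'$ be the left and right sides of (\ref{AAA}), and $\mathsf D,\mathsf D'$ those of (\ref{DDD}). Then (\ref{RRR}) holds if and only if $\mathsf A=c\,\mathsf A'$ and $\mathsf D=c\,\mathsf D'$ for one scalar function $c$.
\end{proposition}

\begin{proof}
Lemma \ref{key} used neither (\ref{AAA}) nor (\ref{DDD}). Since the maps $\cF_{ijk}$ are bijective, (\ref{RRR}) is equivalent to $(\mathsf A')^{-1}\mathsf A\,M=M\,(\mathsf D')^{-1}\mathsf D$ for all matrices $M$. Taking $M=1$ shows that the two ratios coincide. The condition then says that this ratio commutes with all $M$, so that it is a scalar.
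\end{proof}

Longer products need no further condition.

\begin{proposition}
Under the hypotheses of Theorem \ref{main}, the operator which takes $T_1T_2(h_1)\cdots T_m(h_1+\dots+h_{m-1})$ to a given order by exchanges of neighbours does not depend on the exchanges chosen.
\end{proposition}

\begin{proof}
As for $m=3$, neighbours $i,j$ are exchanged by $\cR_{ij}$ shifted by the sum of the $h_k$ over the preceding labels. By (\ref{unit}) and (\ref{defR}), $\cR_{ji}\cR_{ij}=1$. Exchanges of disjoint pairs commute, since $\cR_{ij}$ commutes with right multiplication by $h_i+h_j$. Overlapping exchanges obey a shifted copy of (\ref{RRR}). These are the Coxeter relations, which present the symmetric group.
\end{proof}

Finally, suppose that $\cB$ is singular, as in some examples of \cite{AR}. Then $\cR$ is undefined, both here and in \cite{NAR}. The two routes can still be compared in the traditional way (cf.\ \cite{ACF,NADR}), on the products $U_{ij}=T_iB_{ij}T_j(h_i)$ and
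\[
U_{ijk}=U_{ij}\,B_{ik}B_{jk}(h_i)\,T_k(h_i+h_j)=T_i\,B_{ij}B_{ik}\,U_{jk}(h_i).
\]
Relation (\ref{alg}) reads $U_{ji}=A_{ij}U_{ij}D_{ij}^{-1}$. The first bracketing, with (\ref{DBB}) and the zero weight of $D$, gives $U_{jik}=A_{ij}U_{ijk}D_{ij}^{-1}$. The second, with (\ref{ACC}), gives $U_{ikj}=A_{jk}U_{ijk}D_{jk}(h_i)^{-1}$. The two routes thus yield $U_{321}=\mathsf A\,U_{123}\,\mathsf D^{-1}$ and $U_{321}=\mathsf A'\,U_{123}\,(\mathsf D')^{-1}$. By (\ref{AAA}) and (\ref{DDD}) these are the same relation.

\section{Conclusion}

The four consistency equations have separate roles. The mixed equations (\ref{DBB}) and (\ref{ACC}) allow $\cF$ to remove $B$ and $C$ from the exchange of the first and of the last two factors respectively. Equations (\ref{AAA}) and (\ref{DDD}) then govern the left and the right multiplications. This also explains why the equation for $A$ carries no shift: the shift of $A_{23}(h_1)$ is absorbed as it passes through $B_{13}B_{12}$.

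A natural next step is to look for the analogue of $\cF$ for the algebras of \cite{ARa}, in which all four $T$-matrices are shifted. We have not treated that case.

\end{document}
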